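\documentclass[aps,prl,reprint,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Thermal Bounds on the Optical Pseudogap of UPd$_2$Al$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two inequalities which restrict the origin of an optical pseudogap in a metal. In Migdal-Eliashberg transport theory, with all ladder vertex corrections and for any Fermi surface, boson spectrum and coupling strength, the conductivity obeys $-\sigma_2/\sigma_1\le\pi\hbar\omega/8k_{\rm B}T$ at every frequency and temperature. For arbitrary, possibly gapped, spectral functions without vertex corrections and with a velocity matrix of definite sign, as in the dynamical mean-field theory of the Kondo lattice, $\omega\sigma_1/\sinh(\hbar\omega/2k_{\rm B}T)$ has a non-negative Fourier transform. The 0.2~meV pseudogap of UPd$_2$Al$_3$, as published, together with the measured Drude peak violates both. Within these theories it results neither from scattering by magnetic excitations nor from a gap in the density of states.
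\end{abstract}

\pacs{71.27.+a, 72.10.Di, 78.20.--e}
\maketitle

In UPd$_2$Al$_3$ heavy quasiparticles move among sizable uranium moments. The moments order antiferromagnetically (AF) at $T_{\rm N}=14$~K with a wave vector along the $c$ axis, and the carriers become superconducting at $T_c=2$~K \cite{Geibel91,Krimmel92}. The two subsystems are coupled through low-lying magnetic excitations \cite{Sato01}. An anomaly of the charge dynamics may thus belong to the heavy fermion (HF) liquid itself, or it may come from this coupling.

Such an anomaly was discovered by Dressel {\it et al.}\ \cite{Dressel00}: below 25~K a pseudogap of 0.2~meV separates a narrow zero-frequency mode from a conductivity maximum near 4~cm$^{-1}$. They showed that a renormalized Drude response fails, assigned the feature to the density of states (DOS), and suggested that it may be intrinsic to the HF state. It was later attributed to magnetic correlations \cite{Dressel02a,Dressel02b}, and the narrow mode was resolved with microwaves \cite{Scheffler}. In UNi$_2$Al$_3$, however, a similar maximum survives far above $T_{\rm N}$ \cite{Ostertag11}. To our knowledge it has remained open whether either proposal can produce the observed spectrum. Unsuccessful fits cannot decide this, since each proposal contains unknown functions.

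In this Letter we derive inequalities which hold for every choice of these functions, and compare them with UPd$_2$Al$_3$. The closest exact results we know are lower bounds on dc conductivities \cite{Jung07}, the first-Matsubara-frequency rule \cite{Maslov17}, and Planckian bounds on thermally weighted moments of $\sigma_1$ \cite{Chowdhury25}. They concern the dc limit or frequency integrals. Our first inequality restricts the phase of $\sigma=\sigma_1+i\sigma_2$ at each real frequency, and the second restricts the line shape. We set $\hbar=k_{\rm B}=1$ and use the time dependence $e^{-i\omega t}$, so that $\epsilon=1-4\pi\sigma_2/\omega$.

Scattering by magnons, spin fluctuations or phonons is described by the transport theory of Holstein and of Prange and Kadanoff \cite{Holstein64,Allen}. It treats the bosons as an equilibrium bath, and it takes the DOS, velocities and couplings at the Fermi surface. Let $k$ label the Fermi-surface states, including sheet and spin, with total DOS $N_0$, average $\langle\dots\rangle_k$ and velocity $v_k$ along the field. The Eliashberg function $K_{kk'}(\Omega)=K_{k'k}(\Omega)\ge0$, $\Omega>0$, may depend on $T$. We only require that $\langle\int d\Omega\,K_{kk'}\coth(\Omega/2T)\rangle_{k'}$ be bounded. With $\lambda_{kk'}(z)=\int d\Omega\,K_{kk'}\,2\Omega/(\Omega^2-z^2)$, the self-energy and the ladder diagrams at Matsubara frequency $\nu>0$ add up to
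\begin{multline}
v_k=\nu\varphi_{kn}+2\pi T\sum_{n'}\big\langle\lambda_{kk'}(i\omega_n-i\omega_{n'})\\
\times(\varphi_{kn}-\varphi_{k'n'})\big\rangle_{k'},
\end{multline}
where $-\nu<\omega_n,\omega_{n'}<0$, and the conductivity is $\sigma(i\nu)=e^2N_0(2\pi T/\nu)\sum_n\langle v_k\varphi_{kn}\rangle_k$.

For the continuation to $\omega>0$ the sum is written as a contour integral around the strip $-\nu<{\rm Im}\,z<0$. The edges give Fermi functions $f$, and the poles of $\lambda$ give Bose functions. In terms of the mean energy $x$ of the particle-hole pair we define
\begin{align}
g(x)&=f(x-\tfrac\omega2)-f(x+\tfrac\omega2)
=\frac{\sinh\frac{\omega}{2T}}{\cosh\frac xT+\cosh\frac\omega{2T}},\nonumber\\
\eta(x)&=1-f(x-\tfrac\omega2)-f(x+\tfrac\omega2)=-Tg'/g,
\end{align}
and the scalar product $(\psi,\varphi)=\omega^{-1}\int dx\,g\,\langle\psi^*\varphi\rangle_k$. Note that $\int g\,dx=\omega$. One obtains Holstein's equation
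\begin{equation}
(\Gamma_0-i\omega Z+C)\varphi=v,\qquad\sigma=e^2N_0\,(v,\varphi),
\label{eq:holstein}
\end{equation}
with $\Gamma_0=0$, $Z=1$ and
\begin{widetext}
\begin{multline}
(C\varphi)_k(x)=\int d\Omega\,\Big\langle K_{kk'}(\Omega)\Big\{
\pi\sum_\pm\Big[\coth\frac{\Omega}{2T}\mp\eta(x\pm\Omega)\Big]
\big[\varphi_k(x)-\varphi_{k'}(x\pm\Omega)\big]\\
-i\,{\rm P}\!\!\int dy\,\frac{2\Omega\,g(y)}{\Omega^2-(x-y)^2}
\big[\varphi_k(x)-\varphi_{k'}(y)\big]\Big\}\Big\rangle_{k'}.
\label{eq:C}
\end{multline}
\end{widetext}
More generally we admit any bounded Hermitian operators $\Gamma_0\ge0$ and $Z\ge z_0>0$, which may depend on $\omega$ and $T$. They accommodate impurities, further Boltzmann collision terms, the HF mass and Landau interactions.

Our first result is the following. {\em For all $\omega,T>0$, Eq.~(\ref{eq:holstein}) has a unique solution, and}
\begin{equation}
-\sigma_2(\omega)\le\kappa\,\sigma_1(\omega),\qquad\kappa=\frac{\pi\omega}{8T}.
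\label{eq:main}
\end{equation}
Equivalently, $\epsilon(\omega)\le1+\pi^2\hbar\sigma_1(\omega)/2k_{\rm B}T$. In ordinary Boltzmann theory $\sigma_2\ge0$ is immediate. Here it is not, because the principal-value term of Eq.~(\ref{eq:C}) is a mass operator which takes both signs and grows with the coupling. We shall show that in each scattering process its negative part is controlled by the dissipation of the same process.

We begin by separating the processes. For fixed $k,k',\Omega$ put
\begin{gather*}
A(x)=g(x),\qquad B(x)=g(x+\Omega),\\
u(x)=\varphi_k(x),\qquad w(x)=\varphi_{k'}(x+\Omega),
\end{gather*}
and let $d=u-w$ and $G(x)=T^{-1}\int_x^{x+\Omega}g\,dy$. Direct integration gives
\[
\coth\frac G2=\frac{\cosh\frac{2x+\Omega}{2T}+\cosh\frac\Omega{2T}\cosh\frac\omega{2T}}
{\sinh\frac\Omega{2T}\,\sinh\frac\omega{2T}},
\]
and hence the detailed-balance relation
\begin{align}
AB\coth\tfrac G2&=A\,[\coth\tfrac\Omega{2T}-\eta(x+\Omega)]\nonumber\\
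&=B\,[\coth\tfrac\Omega{2T}+\eta(x)].
\label{eq:balance}
\end{align}
We split the principal-value kernel of Eq.~(\ref{eq:C}) into its two simple poles. Equation~(\ref{eq:balance}) and the symmetry of $K$ then yield
\begin{gather}
\omega\,(\varphi,C\varphi)=\int d\Omega\,\langle K_{kk'}\,({\cal D}-i{\cal I})\rangle_{kk'},
\label{eq:form}\\
{\cal D}=\pi\int dx\,AB\coth(G/2)\,|d|^2,\\
{\cal I}={\rm P}\!\!\iint dx\,dy\,\frac{A(x)B(y)}{x-y}\,|u(x)-w(y)|^2 .
\end{gather}
Our aim is ${\cal I}\ge-\kappa{\cal D}$. Write $HX(x)={\rm P}\!\int dy\,X(y)/(x-y)$, and set $\alpha=HA$, $\beta=HB$. The functions $A,B,\alpha,\beta$ are bounded, and $H$ is bounded on $L^2$. Together with Eq.~(\ref{eq:balance}) this shows that $C$ is bounded and that ${\cal D}$ and ${\cal I}$ are continuous real symmetric forms on $L^2(A\,dx)\oplus L^2(B\,dx)$. It therefore suffices to treat real, smooth $u,w$ of compact support.

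Next we turn ${\cal I}$ into a single integral, by the Cauchy-transform method of singular integral equations \cite{Musk}. The function $F_X(z)=\int dy\,X(y)/(z-y)$ has the boundary value $HX-i\pi X$ from above. With the real functions $p=u\alpha-H(Au)$ and $q=w\beta-H(Bw)$ we have $F_{Au}=uF_A-p$ and $F_{Bw}=wF_B-q$ on the real axis. Since $H$ is antisymmetric, expanding the square in ${\cal I}$ gives
\begin{equation}
{\cal I}=\int dx\,[Au\,(q+\beta d)-Bw\,(p-\alpha d)].
\label{eq:I1}
\end{equation}
Now consider $Y=F_BF_{Au}-F_AF_{Bw}$, whose boundary value is $F_AF_Bd-pF_B+qF_A$. Because $B>0$, we have ${\rm Im}\,F_B<0$ in the closed upper half plane, and $F_B\sim\omega/z$ at infinity. Hence $YF_{Bw}/F_B$ is analytic in the upper half plane and of order $z^{-2}$, so its integral along the real axis vanishes. On that axis it equals $wY-qY/F_B$. With $J=A\beta-B\alpha$ the imaginary part of the integral gives
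\begin{multline}
\int dx\,w\,[(A\beta+B\alpha)d-Bp+Aq]\\
=\int dx\,\Big[Aqd+\frac{Jq^2}{|F_B|^2}\Big].
\end{multline}
The left side differs from Eq.~(\ref{eq:I1}) by $\int dx\,Ad(q+\beta d)$. We arrive at the identity
\begin{equation}
{\cal I}=\int dx\,\Big[\frac{J}{|F_B|^2}\,q^2+2A\,qd+A\beta\,d^2\Big].
\label{eq:identity}
\end{equation}

Let $\Phi(x)=\arg F_g(x)\in(-\pi,0)$ and $\chi=\Phi(x+\Omega)-\Phi(x)$. Then $\chi$ is the phase of $F_A^*F_B=\alpha\beta+\pi^2AB+i\pi J$. We prove below that
\begin{equation}
\Phi'(x)\ge\frac{4\,g(x)}{\pi\int g\,dy}.
\label{eq:phase}
\end{equation}
It follows that $G/2\kappa\le\chi<\pi$, and in particular $J>0$. The integrand of Eq.~(\ref{eq:identity}) can therefore be minimized over $q$ at each point:
\begin{align}
{\cal I}&\ge-\int dx\,AB\,\frac{\alpha\beta+\pi^2AB}{J}\,d^2\nonumber\\
&=-\pi\int dx\,AB\cot\chi\;d^2 .
\end{align}
Since $\cot\chi\le1/\chi\le2\kappa/G\le\kappa\coth(G/2)$, this is ${\cal I}\ge-\kappa{\cal D}$. Let $L=\Gamma_0-i\omega Z+C$ and write $(\varphi,L\varphi)=R-iX$. Equation~(\ref{eq:form}) now gives $X+\kappa R\ge\omega z_0(\varphi,\varphi)$ for every $\varphi$, so $L$ is invertible by the Lax-Milgram theorem. For the solution, $\sigma=e^2N_0(L\varphi,\varphi)=e^2N_0(R+iX)$, and Eq.~(\ref{eq:main}) follows.

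It remains to prove Eq.~(\ref{eq:phase}). Move the origin to the point in question, normalize to $g(0)=1$, and write $g(y)=e^{-by}h(y)$ with $b=-g'(0)$. As $\eta$ increases strictly from $-1$ to $1$, the function $h$ has its maximum $h(0)=1$ at the origin and falls monotonically to zero on both sides. Differentiating the phase of $Hg-i\pi g$ gives
\[
\Phi'(0)=\frac{\pi\bar Q}{|F_g(0)|^2},\qquad
\bar Q=-\int dy\,e^{-by}\,\frac{h'(y)}y .
\]
For $0<c<1$ the set $\{h>c\}$ is an interval $(-l,r)$, to which we assign
\begin{gather*}
Q=\frac{e^{bl}}l+\frac{e^{-br}}r,\qquad M=\int_{-l}^re^{-by}dy,\\
a=-{\rm P}\!\!\int_{-l}^r\frac{e^{-by}}y\,dy .
\end{gather*}
Then $\bar Q=\int_0^1Q\,dc$, $\int g\,dy=\int_0^1M\,dc$ and $F_g(0)=\int_0^1(a-i\pi)\,dc$. We claim that for all $l,r>0$ and real $b$
\begin{equation}
QM\ge4+a^2/2 .
\label{eq:layer}
\end{equation}
As $\pi^2>8$, this implies $|a-i\pi|\le(\pi/2)\sqrt{QM}$. The Cauchy-Schwarz inequality then gives $|F_g(0)|^2\le(\pi^2/4)\,\bar Q\int g\,dy$, which is Eq.~(\ref{eq:phase}).

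To verify Eq.~(\ref{eq:layer}) we may take $b\ge0$, by reflection. Suppose first that $l\ge r$. Rescale $y$ so that $l=1+\tanh s$ and $r=1-\tanh s$ with $s\ge0$. Put $\mu(b)=M/2=e^{b\tanh s}\sinh(b)/b$ and $m(b)=\int_0^b\mu\,db'$. From $\partial_ba=M$ and $\partial_bQ=bM$ we get
\[
a=2(s+m),\qquad Q/2=\cosh^2s+\int_0^bb'\mu\,db' .
\]
Because $\mu'\ge\mu\tanh s\ge0$, we have $\mu\ge1+m\tanh s$ and $m^2/2=\int_0^bm\mu\,db'\le\mu(b)\int_0^bb'\mu\,db'$. Therefore
\[
QM/4\ge1+s^2+sm+m^2/2\ge1+a^2/8 ,
\]
as claimed. If $r>l$, shrink the interval according to $\dot l=-le^{-bl}$, $\dot r=-re^{br}$. Then $\dot a=0$, $\dot M=-(l+r)$ and $\dot Q=(l+r)/lr$, so that
\[
(QM)^{\textstyle\cdot}=-\frac{l+r}{lr}\,\big(re^{bl}+le^{-br}-M\big).
\]
This is not positive while $r\ge l$, since $re^{bl}+le^{-br}\ge\frac12(l+r)(e^{bl}+e^{-br})\ge M$, the last step by convexity. Either the flow reaches $l=r$, where Eq.~(\ref{eq:layer}) has been established, or $l,r\to0$. In the second case $\ln(l/r)\to a$ and $QM\to4\cosh^2(a/2)\ge4+a^2$. In both cases Eq.~(\ref{eq:layer}) holds for the initial interval, and the proof of Eq.~(\ref{eq:main}) is complete.

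The scale $\omega/T$ in ${\cal I}\ge-\kappa{\cal D}$ cannot be improved. For $\varphi_k(x)=x$ and $\Omega\to0$ one finds ${\cal D}\simeq2\pi T\Omega\omega$ and ${\cal I}\simeq-\Omega\omega^2$, so the best constant for the collision operator lies between $1/2\pi$ and $\pi/8$. Equation~(\ref{eq:main}) also holds for a sample made of macroscopic grains or AF domains, because its effective conductivity is proportional to the volume average of ${\bf E}^*\!\cdot\sigma{\bf E}$.

A gap in the DOS is not covered by Eq.~(\ref{eq:holstein}), and we now turn to this possibility. Let the matrix spectral function ${\cal A}_{\bf k}(x)\ge0$ be arbitrary, and let the conductivity per unit volume be given by the Kubo formula without vertex corrections,
\begin{multline}
\sigma_1(\omega)=\pi e^2\sum_{\bf k}\int dx\,\frac{f(x)-f(x+\omega)}\omega\\
\times{\rm Tr}\,[v_{\bf k}{\cal A}_{\bf k}(x)v_{\bf k}{\cal A}_{\bf k}(x+\omega)] .
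\label{eq:bubble}
\end{multline}
We assume that at each ${\bf k}$ the velocity matrix $v_{\bf k}$ is positive or negative semidefinite. These conditions hold at any interaction strength in the dynamical mean-field theory \cite{DMFT} of a Kondo or Anderson lattice with one conduction band and locally hybridized, dispersionless $f$ levels. For the in-plane response they also allow AF order along $c$, provided the conduction states at ${\bf k}$ and ${\bf k+Q}$ have in-plane velocities of the same sign.

Our second result involves the factor $\theta(\omega)=(\omega/2T)/\sinh(\omega/2T)$. {\em For every real $t$,}
\begin{equation}
W(t)=\int_0^\infty d\omega\,\theta(\omega)\,\sigma_1(\omega)\cos\omega t\ge0 .
\label{eq:positive}
\end{equation}
{\em Moreover, let the energy axis be divided at each ${\bf k}$ into $N$ branches, and $\sigma_1$ into transitions within a branch and between branches. Then}
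\begin{equation}
\int_0^\infty d\omega\,\theta\,\sigma_1^{\rm inter}\le(N-1)\int_0^\infty d\omega\,\theta\,\sigma_1^{\rm intra}.
\label{eq:branches}
\end{equation}
The value $W(0)$ is the familiar current correlator at imaginary time $1/2T$ \cite{Trivedi96,Chowdhury25}, which is positive in any system. For $t\neq0$ positivity is a real restriction.

For the proof, define the positive semidefinite matrices $S_{\bf k}(x)=|v_{\bf k}|^{1/2}{\cal A}_{\bf k}(x)|v_{\bf k}|^{1/2}/[2\cosh(x/2T)]$. Multiplication by $\theta$ factorizes the Fermi functions in Eq.~(\ref{eq:bubble}):
\begin{equation}
\theta\sigma_1=\frac{\pi e^2}T\sum_{\bf k}\int dx\,{\rm Tr}\,[S_{\bf k}(x)S_{\bf k}(x+\omega)] .
\end{equation}
This function is even in $\omega$, and its Fourier transform is $(\pi e^2/T)\sum_{\bf k}{\rm Tr}\,\hat S_{\bf k}^\dagger\hat S_{\bf k}\ge0$, where $\hat S_{\bf k}=\int dx\,e^{ixt}S_{\bf k}$. This proves Eq.~(\ref{eq:positive}). If $S_j$ is the integral of $S_{\bf k}$ over branch $j$, the two integrals in Eq.~(\ref{eq:branches}) are the same multiple of $\sum_{\bf k}\sum_{i\ne j}{\rm Tr}\,S_iS_j$ and $\sum_{\bf k}\sum_j{\rm Tr}\,S_j^2$. The inequality follows from ${\rm Tr}\,(S_i-S_j)^2\ge0$. Equality holds when all $S_j$ coincide, so the factor $N-1$ is optimal.

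To apply these results to UPd$_2$Al$_3$ at $T=2$~K (1.39~cm$^{-1}$) we use the published description of the spectra. From here on frequencies are in cm$^{-1}$ and conductivities in $(\Omega\,{\rm cm})^{-1}$, so that a plasma frequency $\omega_p$ corresponds to the area $\pi\omega_p^2/120$. According to Ref.~\cite{Dressel02b}, both $\sigma_1$ and $\epsilon$ are well reproduced by a narrow Drude term plus
\begin{equation}
\sigma_g(\omega)=\Sigma\,\frac{\sqrt{\omega-\omega_g}}{\omega^2+\gamma^2},\qquad\omega>\omega_g=1.8 .
\label{eq:fit}
\end{equation}
We fix $\gamma$ and $\Sigma$ from the reported position and weight. A maximum at $\omega=4$ requires $\gamma^2=19.2$. Up to $\omega=100$ the term (\ref{eq:fit}) carries 90\% of a total weight given by $\omega_p=4350$. With $\zeta=(\omega_g^2+\gamma^2)^{1/2}$, $\rho=[2(\zeta+\omega_g)]^{1/2}$ and $\xi=(2\omega_g)^{1/2}$, contour integration gives
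\begin{align}
\int_{\omega_g}^\infty\sigma_g\,d\omega&=\frac{\pi\Sigma}\rho=0.869\,\Sigma,\nonumber\\
\int_{\omega_g}^\infty\frac{\sigma_g\,d\omega}{\omega^2-\omega_g^2}
&=\frac{\pi\Sigma\,(\xi+\rho)}{\xi\rho\zeta\,(\xi^2+\xi\rho+\zeta)}=0.0351\,\Sigma .
\label{eq:integrals}
\end{align}
The range above $\omega=100$ contributes $0.199\,\Sigma$ to the first integral, whence $\Sigma=6.66\times10^5$. The height of the maximum is then $2.8\times10^4$, close to the $2.5\times10^4$ of the Lorentz oscillator also quoted in Ref.~\cite{Dressel02b}. For the Drude term we take the broadband measurement at 2.75~K, $\omega_p=840$ with width $0.11$ \cite{Scheffler}. Its area is $1.85\times10^4$. We can now examine (i) scattering by magnetic excitations, (ii) a single gap in the DOS, and (iii) a more general reconstruction of the HF spectral function.

(i) By the Kramers-Kronig relation, $\sigma_g$ contributes $-2\omega_g/\pi$ times the second integral of Eq.~(\ref{eq:integrals}) to $\sigma_2(\omega_g)$, which is $-2.7\times10^4$. The Drude term adds $400+6500\,i$ to $\sigma$, leaving $\sigma_2=-2.0\times10^4$. Since $\kappa=0.51$, Eq.~(\ref{eq:main}) demands $\sigma_1(\omega_g)\ge3.9\times10^4$. The conductivity at the bottom of the pseudogap would have to exceed that at the maximum. The conflict persists unless $\Sigma$ is reduced by a factor of four. No magnetic spectrum, anisotropy or coupling strength in Eq.~(\ref{eq:holstein}) reproduces this response.

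(ii) If the narrow mode is the intraband response and $\sigma_g$ stems from transitions across one gap, then Eq.~(\ref{eq:branches}) with $N=2$ limits $\int\theta\sigma_g\,d\omega$ to $1.85\times10^4$. At $\omega=2,3,\dots,10$ the values of $\theta\sigma_g/10^3$ are
\[
11.8,\ 21.5,\ 20.3,\ 16.5,\ 12.5,\ 9.1,\ 6.5,\ 4.5,\ 3.2 .
\]
The function is log-concave below $\omega=4$ and decreasing above, so on each interval its minimum lies at an end point. The lower Riemann sum gives $\int\theta\sigma_g\,d\omega>8.4\times10^4$, which is 4.5 times the limit. At least six branches would be needed.

(iii) Equation~(\ref{eq:positive}) requires no assignment of transitions. Choose $\cos\omega t=\cos(\pi\omega/4)$. Its modulus integrates to $0.373$, $0.900$, $0.900$ and $0.373$ over the four unit intervals of each half period. With the values listed above, the contribution of $\sigma_g$ to $W/10^3$ is at most $0.2$ from $\omega<2$, $-42.1$ from $2<\omega<6$, and $20.5$ from $6<\omega<10$. The remaining half periods alternate with decreasing size, starting with a negative one. Thus $\sigma_g$ contributes less than $-2.1\times10^4$; linear interpolation gives about $-3\times10^4$. The Drude term contributes at most its area, so $W<0$. The margin is smaller than in (i) and (ii), but the conclusion applies to every spectral function in Eq.~(\ref{eq:bubble}).

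The inequalities are exact within the stated theories, whereas this comparison is only as reliable as its input. We have used a published parametrization rather than raw data. The microwave and millimeter-wave results come from separate experiments on films of equal thickness and similar dc conductivity, and the former report no departure from Drude behavior up to their limit of 1.3~cm$^{-1}$. With the earlier, indirect estimate of the narrow mode ($\omega_p=1500$, width $0.3$ \cite{Dressel00}), one finds $-\sigma_2/\sigma_1=1.9>\kappa$ in (i) and an excess by a factor 1.4 in (ii). Those two violations would disappear if $\Sigma$ were 30\% smaller, and (iii) would be inconclusive. Equation~(\ref{eq:main}) offers a direct check, since it needs only the amplitude and phase measured at one frequency. At the gap edge the allowed ratio $-\sigma_2/\sigma_1$ falls to $0.10$ at 10~K and to $0.05$ at 20~K.

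In conclusion, Migdal-Eliashberg scattering of any strength cannot make a metal more capacitive than $-\sigma_2/\sigma_1=\pi\hbar\omega/8k_{\rm B}T$, and the absorption of a Kondo lattice with a local self-energy must satisfy Eqs.~(\ref{eq:positive}) and (\ref{eq:branches}). The spectra of UPd$_2$Al$_3$ were known to be incompatible with a renormalized Drude metal; taken as published, they are incompatible with each of these two classes of theories. We have not identified the mechanism of the pseudogap. The remaining candidates include coherent mixing of bands with opposite in-plane velocities, a collective mode, a gap combined with vertex corrections, and backscattering by slow or long-ranged fluctuations of the kind proposed for displaced Drude peaks \cite{Fratini21,Krsnik24}. The same tests apply to the related features of UNi$_2$Al$_3$ \cite{Ostertag11} and UPt$_3$ \cite{Donovan97}.

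\end{document}
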